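\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{prob}[defin]{Problem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{example}[defin]{Example}
\newtheorem{thm}[defin]{Theorem}

\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\Gone}{\mathsf{G}_1}
\newcommand{\Gfin}{\mathsf{G}_{\mathrm{fin}}}
\newcommand{\Sone}{\mathsf{S}_1}
\newcommand{\Sfin}{\mathsf{S}_{\mathrm{fin}}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cF}{\mathcal{F}}

\title{The productivity problem for selective games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{topological games, selection principles, binary relations,
product spaces, selective separability, Alster spaces}
\subjclass[2020]{Primary 91A44; Secondary 03E35, 54B10, 54D20, 54D65}

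\begin{document}

\begin{abstract}
We prove that a regular space is productively densely separable if and
only if its $\pi$-weight is countable, and that the corresponding
statements for selective separability and $R$-separability are
independent of ZFC. We also show that winning strategies for TWO in
finite-selection games can be multiplied for arbitrary binary relations,
and we characterize the productively weakly Lindel\"of spaces in ZFC.
\end{abstract}

\maketitle

\section*{Introduction}

Given a topological property $\mathsf{E}$, the \emph{productivity problem}
asks for a description of the \emph{productively $\mathsf{E}$} spaces:
those whose product with every space having $\mathsf{E}$ again has
$\mathsf{E}$. Dias and Scheepers \cite{ds} found a sufficient condition
that works for all properties expressible through dominating families of
binary relations. If TWO wins the singleton-selection game attached to a
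relation, then multiplication by this relation preserves the associated
Lindel\"of-like property, the associated selection principle, and the
existence of a winning strategy for TWO. For finite selections they
obtained similar conclusions under an order-theoretic hypothesis, which is
tailored to open covers and is not available for dense sets or for
tightness.

This leaves two matters to be settled: which conditions are
\emph{necessary} for productivity, and what remains of the theory of finite
selections without the order. Our results are the following.

\begin{itemize}
\item[$\cdot$]
Call a space \emph{densely separable} if all of its dense subspaces are
separable. A regular space is productively densely separable if and only if
TWO wins the game $\Gone(\fD,\fD)$ on it, that is, if and only if its
$\pi$-weight is countable (Theorem \ref{main}). Here the sufficient
condition of \cite{ds} is therefore necessary, in ZFC.

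\item[$\cdot$]
It is independent of ZFC whether the same condition characterizes the
productively selectively separable regular spaces, and likewise for the
productively $R$-separable ones (Theorems \ref{cohen} and \ref{scale}).

\item[$\cdot$]
If TWO wins the finite-selection games of two pairs of relations, then TWO
wins the game of their product, with no further hypothesis (Theorem
\ref{finprod}). In particular, strategic selective separability
$\mathrm{SS}^+$ and strategic countable fan tightness are preserved by
countable products of arbitrary spaces.

\item[$\cdot$]
A relational form of Alster's property characterizes productivity with
respect to the relations that do carry an order (Theorem \ref{alster}).
This solves the productivity problem for weakly Lindel\"of spaces. It also
shows that Alster's own property is exactly productivity for relative
Lindel\"ofness, among regular spaces.
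\end{itemize}

Let us place these statements among earlier ones. Arhangel'ski\u\i\
\cite{arh} solved the productivity problem for countable tightness; there
the game condition is sufficient but not necessary, as Aurichi and Bella
showed \cite{ab}. Our first theorem rests on the theorem of Juh\'asz and
Shelah \cite{js} on dense subspaces of compact spaces. Selective
separability and $R$-separability go back to Scheepers \cite{sch6}, and
their products have been studied mainly for countable spaces and function
spaces; see \cite{bd,gs,rz}. Barman and Dow \cite{bd} proved that the
product of two \emph{countable} $\mathrm{SS}^+$ spaces is $\mathrm{SS}^+$;
on such spaces, as they showed, winning strategies can be taken to be
Markov. For fan tightness, the case of spaces $C_p(X)$ is in \cite{ds}.
Alster \cite{alster} proved that his property implies productive
Lindel\"ofness, and that under CH the converse holds for regular spaces of
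weight at most $\aleph_1$. The converse fails in the model of Fernandes and
Mezabarba \cite{fm}; see \cite{az} for characterizations of a different
kind. Babinkostova, Pansera and Scheepers \cite{bps} gave sufficient
conditions for a space to be productively weakly Lindel\"of, among them
Alster's property.

Section 1 fixes the terminology and states the results we quote. Sections 2
and 3 treat dense sets, first without and then with selections. Section 4
deals with finite-selection games and Section 5 with covering properties;
each of these two can be read directly after Section 1. Section 6 records
what we have not been able to decide.

\section{Notational conventions}

Spaces are nonempty, and no separation axiom is assumed unless mentioned.
Regular spaces and zero-dimensional spaces are understood to be Hausdorff.
The topologies of $X$ and $Y$ are $\tau$ and $\rho$. We write $\pi(X)$ for
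the $\pi$-weight of $X$ and $K(X)$ for the family of its compact subsets.
A regular space has the same $\pi$-weight as each of its dense subspaces,
and a separable regular space has weight at most $\fc$. For other standard
facts see \cite{eng}.

The framework is that of \cite{ds}. A \emph{relation} is a triple
$P=(A,B,R)$ with $A\neq\emptyset$ and $R\subseteq A\times B$, such that
$R[a]=\{b:aRb\}$ is nonempty for all $a\in A$. We let $\Dom(P)$ be the
family of subsets of $B$ that meet every $R[a]$. The product of $P$ and
$P'=(A',B',R')$ is
$P\otimes P'=(A\times A',B\times B',R\otimes R')$, where
$(R\otimes R')[(a,a')]=R[a]\times R'[a']$.

\begin{defin}
A \emph{pair} $(P,Q)$ consists of relations $P=(A,B,R)$ and $Q=(C,B,T)$
with the same middle term. It is \emph{Lindel\"of} if each member of
$\Dom(P)$ includes a countable member of $\Dom(Q)$. The \emph{product} of
the pairs $(P,Q)$ and $(P',Q')$ is $(P\otimes P',Q\otimes Q')$.
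\end{defin}

The principle $\Sfin(\mathcal{A},\mathcal{B})$ says that, given
$A_n\in\mathcal{A}$ for $n\in\omega$, one can find finite sets
$F_n\subseteq A_n$ with $\bigcup_nF_n\in\mathcal{B}$. In the game
$\Gfin(\mathcal{A},\mathcal{B})$, ONE reveals the sets $A_n$ one at a time,
TWO answers $A_n$ with $F_n$, and TWO wins if
$\bigcup_nF_n\in\mathcal{B}$. Requiring the $F_n$ to be singletons gives
$\Sone$ and $\Gone$. In the $n$-th inning of $\mathsf{G}(P,Q)$, ONE plays
$a_n\in A$ and TWO answers with $b_n\in R[a_n]$; here ONE is the winner if
$\{b_n:n\in\omega\}\in\Dom(Q)$.

\begin{example}\label{examples}
The family $\fD_X$ of dense subsets of $X$ is
$\Dom(\tau\setminus\{\emptyset\},X,\ni)$. The family $\Omega_x$ of sets
with $x$ in their closure is $\Dom(\tau_x,X,\ni)$, where $\tau_x$ is the
set of open neighborhoods of $x$. In both cases, the product relation
describes the corresponding family of the product space.

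With $P=(X,\tau,\in)$, we call $(P,P)$ the \emph{covering pair} of $X$.
The \emph{weak covering pair} of $X$ is $(P,Q)$, where
$Q=(\tau\setminus\{\emptyset\},\tau,T)$ and $UTV$ means
$U\cap V\neq\emptyset$. It is Lindel\"of exactly when $X$ is
\emph{weakly Lindel\"of}, i.e., when every open cover has a countable
subfamily with dense union. Since open rectangles form a base, $X\times Y$
is weakly Lindel\"of exactly when the product of the two weak covering
pairs is Lindel\"of.
\end{example}

A space is \emph{selectively separable} if it satisfies $\Sfin(\fD,\fD)$,
\emph{$R$-separable} if it satisfies $\Sone(\fD,\fD)$, and $\mathrm{SS}^+$
if TWO has a winning strategy in $\Gfin(\fD,\fD)$. Each of these properties
implies dense separability.

We shall use the following two theorems. Numbers of statements in \cite{ds}
refer to the arXiv version.

\begin{thm}[Dias--Scheepers {\cite[Proposition 4.4 and Corollary 4.13]{ds}}]
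\label{DS}\mbox{}
\begin{itemize}
\item[$(a)$] If ONE has winning strategies in $\mathsf{G}(P,Q)$ and in
$\mathsf{G}(P',Q')$, then ONE has a winning strategy in
$\mathsf{G}(P\otimes P',Q\otimes Q')$.
\item[$(b)$] If TWO has a winning strategy in $\Gone(\fD_X,\fD_X)$, then
$X$ is productively densely separable.
\end{itemize}
\end{thm}

\begin{thm}[Juh\'asz--Shelah \cite{js}]\label{JS}
Every compact Hausdorff space $K$ has a dense subspace of density $\pi(K)$.
\end{thm}

\section{Products and dense sets}

To reverse Theorem \ref{DS}$(b)$ we must build, from an arbitrary regular
space of uncountable $\pi$-weight, a second factor that spoils the product.
We first construct a filter and then turn it into a space.

A set is \emph{positive} for a filter $\cF$ if it meets every member of
$\cF$. The filter is \emph{free} if it contains all cofinite sets.

\begin{lemma}\label{filter}
Let $X$ be a countable regular space with $\pi(X)>\aleph_0$. There are a
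set $Z$ with $|Z|\le\fc$, a function $\varphi:Z\to X$ and a free filter
$\cF$ on $Z$ such that:
\begin{itemize}
\item[$(i)$] $\varphi[F]$ is dense in $X$ for every $F\in\cF$;
\item[$(ii)$] every positive set has a countable positive subset;
\item[$(iii)$] for every countable $C\subseteq Z$ there is $F\in\cF$ such
that $\varphi[C\cap F]$ is not dense in $X$.
\end{itemize}
If $\pi(X)$ has uncountable cofinality, then $\cF$ can be taken to have a
base of cardinality at most $\fc$.
\end{lemma}

\begin{proof}
Freeness can be arranged at the end. Indeed, replace $Z$ by
$Z\times\omega$, compose $\varphi$ with the projection, and take the filter
generated by the sets $F\times(\omega\setminus n)$. A set $E$ is positive
for the new filter if and only if, for every $n$, the projection of
$E\cap(Z\times(\omega\setminus n))$ is positive for the old one. Thus
$(ii)$ is preserved, and so are the other requirements.

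Let $\kappa=\pi(X)$, so that $\kappa\le\fc$.

\smallskip
\noindent\emph{The general case.}
Let $K$ be a Hausdorff compactification of $X$. By Theorem \ref{JS}, $K$
has a nonseparable dense subspace $S$. Keeping one point of $S$ from each
member of a $\pi$-base, we may assume that $|S|\le\kappa$. For $s\in S$,
let $p_s$ be an ultrafilter on the set $X$ that converges to $s$ in $K$.
Put $Z=X\times S$, let $\varphi$ be the first projection, and let
\[
\cF=\{F\subseteq Z:\forall s\in S\;(\{x:(x,s)\in F\}\in p_s)\}.
\]
Every nonempty open subset of $X$ belongs to some $p_s$, which gives $(i)$.
A set $E$ is positive if and only if $\{x:(x,s)\in E\}\in p_s$ for some
$s$, which gives $(ii)$. If $S_0\subseteq S$ is countable, there is a
nonempty open $V\subseteq X$ whose closure in $K$ misses $S_0$. Then
$Z\setminus(V\times S_0)\in\cF$, which gives $(iii)$.

\smallskip
\noindent\emph{The case $\mathrm{cf}(\kappa)>\omega$.}
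The preceding filter may need more than $\fc$ generators, so we construct
another one. The first step is the usual recursion for obtaining a
left-separated dense set in a compactification; cf.\ \cite{js}.

Being countable and regular, $X$ is zero-dimensional. Fix a $\pi$-base
$\{B_\alpha:\alpha<\kappa\}$ of nonempty clopen sets. We choose nonempty
clopen sets $V_\beta$ for $\beta<\kappa$ so that no $B_\alpha$ is covered
by finitely many $V_\beta$ with $\beta\ge\alpha$. At stage $\beta$, the sets
\[
B_\alpha\setminus\bigcup_{\gamma\in s}V_\gamma
\qquad(\alpha\le\beta,\ s\subseteq[\alpha,\beta)\text{ finite})
\]
are nonempty and open, and there are fewer than $\kappa$ of them. They do
not form a $\pi$-base, so we can take $V_\beta$ including none of them.

Let $p_\alpha$ be an ultrafilter on $X$ containing $B_\alpha$ and all
$X\setminus V_\beta$ with $\beta\ge\alpha$. For $A\subseteq X$, define
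\[
r(A)=\min(\{\alpha<\kappa:A\in p_\alpha\}\cup\{\kappa\}).
\]
Then $r(A\cup A')=\min\{r(A),r(A')\}$, every nonempty open set $U$ has
$r(U)<\kappa$, and $r(V_\beta)>\beta$.

Put $Z=X\times\kappa$, and let $\varphi$ be the first projection. Let
$\mathcal{I}$ be the ideal generated by the $\fc$ rectangles
\[
R_A=A\times r(A)=\{(x,\alpha):x\in A,\ \alpha<r(A)\}
\qquad(A\subseteq X),
\]
and let $\cF$ be the dual filter.

To prove $(i)$, which also shows that $\cF$ is proper, consider
$A_1,\dots,A_k\subseteq X$. Let $A$ be the union of those $A_i$ with
$r(A_i)=\kappa$, and take $\gamma<\kappa$ with $\gamma\ge r(A_i)$ for the
remaining ones. The set $(X\setminus A)\times\{\gamma\}$ misses every
$R_{A_i}$. Moreover $X\setminus A$ is dense, because $r(A)=\kappa$.

For $(iii)$, a countable $C\subseteq Z$ lies in $X\times\beta$ for some
$\beta<\kappa$, and then $\varphi[C\setminus R_{V_\beta}]$ misses $V_\beta$.

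For $(ii)$, suppose that every countable subset of $E\subseteq Z$ belongs
to $\mathcal{I}$. We show that $E\in\mathcal{I}$. Define
\[
h(x)=\sup\{\alpha+1:(x,\alpha)\in E\},\qquad
\Gamma=h[X],\qquad H_\gamma=h^{-1}[\{\gamma\}].
\]
The set $\Gamma$ is countable. So, for each $\gamma\in\Gamma$ of
uncountable cofinality, we can fix $\gamma^-<\gamma$ above all members of
$\Gamma\cap\gamma$ and such that
\begin{equation}
r(H_\gamma)<\gamma\ \rightarrow\ r(H_\gamma)<\gamma^-. \tag{$\dagger$}
\end{equation}
The intervals $(\gamma^-,\gamma)$ are pairwise disjoint. Choose a countable
$E_0\subseteq E$ such that, for each $x\in X$:
\begin{itemize}
\item[$\cdot$] if $\mathrm{cf}(h(x))\le\omega$, then
$\sup\{\alpha+1:(x,\alpha)\in E_0\}=h(x)$;
\item[$\cdot$] otherwise, $(x,\alpha)\in E_0$ for some $\alpha\ge h(x)^-$.
\end{itemize}
By assumption, $E_0\subseteq R_{A_1}\cup\dots\cup R_{A_k}$ for some
$A_1,\dots,A_k$. For $x$ with $h(x)>0$, put
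$m(x)=\max\{r(A_i):x\in A_i\}$. If $h(x)\le m(x)$, these rectangles cover
all points of $E$ with first coordinate $x$. If not, then $\gamma=h(x)$ has
uncountable cofinality and $\gamma^-<m(x)<\gamma$. As $m$ takes finitely
many values, only finitely many ordinals $\gamma$ arise in this way.

Fix one of them. Every $x\in H_\gamma$ satisfies $m(x)>\gamma^-$, so
$H_\gamma$ is covered by those $A_i$ with $r(A_i)>\gamma^-$. Hence
$r(H_\gamma)>\gamma^-$, and $(\dagger)$ yields $r(H_\gamma)\ge\gamma$.
Thus $R_{H_\gamma}$ covers all points of $E$ with first coordinate in
$H_\gamma$. Adding these finitely many rectangles to the $R_{A_i}$, we
cover $E$.
\end{proof}

The next construction repeats a single space along a tree, in the manner of
Arhangel'ski\u\i\ and Franklin \cite{af}.

\begin{lemma}\label{space}
Let $X$, $Z$, $\varphi$ and $\cF$ be as in Lemma \ref{filter}. There is a
separable, countably tight Hausdorff space $Y$ such that $X\times Y$ is not
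densely separable. If $\cF$ has a base of cardinality at most $\fc$, then
$Y$ can be taken to be zero-dimensional.
\end{lemma}

\begin{proof}
Let $Z^*=Z\cup\{\infty\}$, where the points of $Z$ are isolated and the
neighborhoods of $\infty$ are the sets $F\cup\{\infty\}$ with $F\in\cF$. By
$(ii)$, $Z^*$ is countably tight. We begin by placing it in a separable
space $\Lambda$.

Fix $\mathcal{G}\subseteq\cF$ of cardinality at most $\fc$ that contains
every $Z\setminus\{z\}$, and that is a base for $\cF$ if this is possible.
Define an injection $e:Z^*\to2^{\mathcal{G}}$ by letting $e(z)(G)=1$ if and
only if $z\in G\cup\{\infty\}$. Since $2^{\mathcal{G}}$ is separable, it has
a sequence $(d_n)_{n\in\omega}$ that enters every nonempty open set
infinitely often. Put $N=\{(d_n,n):n\in\omega\}$, identify $z\in Z^*$ with
$(e(z),\omega)$, and consider
\[
\Lambda=N\cup Z^*\subseteq2^{\mathcal{G}}\times(\omega+1).
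\]
Refine the subspace topology by declaring $N\cup F\cup\{\infty\}$ open for
each $F\in\cF$. Then $\Lambda$ is Hausdorff, $N$ is a countable dense set
of isolated points, and the closed subspace $Z^*$ carries its original
topology. In particular, $\Lambda$ is countably tight. If $\mathcal{G}$ is
a base for $\cF$, the refinement adds no open sets, and $\Lambda$ is
zero-dimensional.

Let $Y={}^{<\omega}N\times Z^*$. For $s\in{}^{<\omega}N$, define
$j_s:\Lambda\to Y$ by
\[
j_s(z)=(s,z)\quad(z\in Z^*),\qquad
j_s(n)=(s^\frown n,\infty)\quad(n\in N).
\]
Call $O\subseteq Y$ open if $j_s^{-1}[O]$ is open for every $s$. Then $Y$
is a quotient of a sum of copies of $\Lambda$, so it is countably tight.
The countable set ${}^{<\omega}N\times\{\infty\}$ is dense, because
$j_s[\Lambda]\subseteq\overline{j_s[N]}$.

To see that $Y$ is Hausdorff, define $g_s:Y\to\Lambda$ by
\[
g_s(t,z)=\begin{cases}
z&\text{if }t=s,\\
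n&\text{if }t\supseteq s^\frown n,\\
\infty&\text{if }t\not\supseteq s.
\end{cases}
\]
The composition $g_s\circ j_t$ is the identity if $t=s$ and is constant
otherwise, so $g_s$ is continuous. Two points with the same first
coordinate $s$ are separated by $g_s$. If the first coordinates differ,
then one of them, say $s^\frown n$, is not an initial segment of the other,
and again $g_s$ separates the points.

Suppose that $\Lambda$ is zero-dimensional, and let $O$ be an open
neighborhood of $(s,z)$. Choose a clopen $C_s\subseteq\Lambda$ with
$z\in C_s$ and $j_s[C_s]\subseteq O$. Recursively, whenever $C_t$ has been
chosen and $n\in C_t\cap N$, choose a clopen $C_{t^\frown n}$ containing
$\infty$ with $j_{t^\frown n}[C_{t^\frown n}]\subseteq O$. Let $W$ be the
union of the sets $j_t[C_t]$. If $C_t$ has been chosen, then
$j_t^{-1}[W]=C_t$. Otherwise $j_t^{-1}[W]$ is either empty or a singleton
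$\{n\}$ with $t^\frown n=s$. So $W$ is clopen and
$(s,z)\in W\subseteq O$.

Finally, consider
\[
D=\{(\varphi(z),(s,z)):s\in{}^{<\omega}N,\ z\in Z\}\subseteq X\times Y.
\]
A nonempty open subset of $Y$ contains some $(s,\infty)$, and hence
includes $\{s\}\times F$ for some $F\in\cF$. By $(i)$, $D$ is dense. Let
$D_0\subseteq D$ be countable, and let $C$ be the set of those $z$ that
occur in its points. By $(iii)$, there are $F\in\cF$ and a nonempty open
$V\subseteq X$ with $V\cap\varphi[C\cap F]=\emptyset$. The set
$W={}^{<\omega}N\times(F\cup\{\infty\})$ is open in $Y$, and $V\times W$
misses $D_0$. Therefore $D$ is not separable.
\end{proof}

\begin{thm}\label{main}
The following conditions are equivalent for a regular space $X$:
\begin{itemize}
\item[$(a)$] $\pi(X)\le\aleph_0$;
\item[$(b)$] TWO has a winning strategy in $\Gone(\fD_X,\fD_X)$;
\item[$(c)$] $X$ is productively densely separable;
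\item[$(d)$] $X\times Y$ is densely separable for every separable,
countably tight Hausdorff space $Y$.
\end{itemize}
If $\pi(X)$ has uncountable cofinality, then $(d)$ fails for some
zero-dimensional $Y$.
\end{thm}

The equivalence of $(a)$ and $(b)$ is known from \cite{bj,sch6}.

\begin{proof}
For $(a)\to(b)$, TWO picks the $n$-th point in the $n$-th member of a
$\pi$-base. Theorem \ref{DS}$(b)$ is $(b)\to(c)$. For $(c)\to(d)$, note
that a separable countably tight space is densely separable.

Now let $\pi(X)>\aleph_0$. If $X$ is not separable, $(d)$ fails for a
one-point space. Otherwise, apply Lemmas \ref{filter} and \ref{space} to a
countable dense subspace $X_0$ of $X$. This is possible since
$\pi(X_0)=\pi(X)$, and it suffices since $X_0\times Y$ is dense in
$X\times Y$.
\end{proof}

\section{Products and selective separability}

Spaces of countable $\pi$-weight are well known to be productively
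selectively separable and productively $R$-separable. Indeed, let
$\{U_m:m\in\omega\}$ be a $\pi$-base for $X$, let $D_k$ be dense in
$X\times Y$ for $k\in\omega$, and split $\omega$ into infinite sets $L_m$.
It is enough to apply, for each $m$, the selection principle of $Y$ to the
projections of the sets $D_k\cap(U_m\times Y)$ with $k\in L_m$.

In the Cohen model there are no other regular examples.

\begin{thm}\label{cohen}
Assume that $\mathbf{V}$ satisfies CH, and let $G$ be
$\Fn(\lambda,2)$-generic over $\mathbf{V}$, where $\lambda\ge\aleph_2$. In
$\mathbf{V}[G]$, for every regular space $X$ of uncountable $\pi$-weight
there is a zero-dimensional $R$-separable space $Y$ such that $X\times Y$
is not densely separable. Consequently, in $\mathbf{V}[G]$ the following
are equivalent for a regular space $X$:
\begin{itemize}
\item[$(a)$] $\pi(X)\le\aleph_0$;
\item[$(b)$] $X$ is productively selectively separable;
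\item[$(c)$] $X$ is productively $R$-separable.
\end{itemize}
\end{thm}

\begin{proof}
As in Theorem \ref{main}, we may assume that $X=(\omega,\tau)$. Consider
three functions in $\mathbf{V}[G]$:
\begin{itemize}
\item[$\cdot$] the interior operator of $\tau$;
\item[$\cdot$] a function that assigns to $x\in U\in\tau$ a clopen
neighborhood of $x$ included in $U$;
\item[$\cdot$] a function that assigns to each sequence of nonempty open
sets a nonempty open set including none of them.
\end{itemize}
Their arguments and values can be coded by subsets of $\omega$. Fix names
for these functions and for $\tau$. By CH, for $I\subseteq\lambda$ of
cardinality $\aleph_1$ there are only $\aleph_1$ nice $\Fn(I,2)$-names for
subsets of $\omega$, each with countable support. Closing off in $\omega_1$
steps in $\mathbf{V}$, we obtain such an $I$ with the following property.
For every nice $\Fn(I,2)$-name $\dot a$, the values of the three functions
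at $\dot a$ have $\Fn(I,2)$-names, and ``$\dot a\in\dot\tau$'' is decided
by a maximal antichain included in $\Fn(I,2)$.

Let $\mathbf{V}_0=\mathbf{V}[G\cap\Fn(I,2)]$. Then
$\tau_0=\tau\cap\mathbf{V}_0$ belongs to $\mathbf{V}_0$, and $\mathbf{V}_0$
is closed under the three functions. Thus, in $\mathbf{V}_0$, the space
$X_0=(\omega,\tau_0)$ is zero-dimensional and has uncountable $\pi$-weight.
Since CH holds there, $\pi(X_0)=\aleph_1$. Theorem \ref{main}, applied in
$\mathbf{V}_0$, provides a densely separable zero-dimensional space $Y$ and
a nonseparable dense set $D\subseteq X_0\times Y$. Fix in $\mathbf{V}_0$ a
base $\mathcal{W}$ for $Y$ consisting of at most $\aleph_1$ nonempty clopen
sets. In $\mathbf{V}[G]$, give $Y$ the zero-dimensional topology generated
by $\mathcal{W}$.

\smallskip
\noindent\emph{The set $D$ is dense in $X\times Y$ and is not separable.}
For $W\in\mathcal{W}$, the set $A=\{x:\exists y\in W\;((x,y)\in D)\}$
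belongs to $\mathbf{V}_0$ and is $\tau_0$-dense. The $\tau$-interior of
$\omega\setminus A$ belongs to $\tau_0$, so it is empty. Hence $D$ is
dense. By the countable chain condition, every countable subset of $D$ is
included in a subset of $D$ that is countable in $\mathbf{V}_0$, and the
latter misses a nonempty open rectangle.

\smallskip
\noindent\emph{The space $Y$ remains densely separable.}
We follow the familiar proof that Cohen reals preserve countable tightness;
see \cite{dow}. Work in $\mathbf{V}_0$, let
$\mathbb{P}=\Fn(\lambda\setminus I,2)$, and let $\dot E$ be a
$\mathbb{P}$-name for a dense subset of $Y$. Take a countable elementary
submodel $M$ of a large $H(\theta)$ containing $\mathbb{P}$, $Y$,
$\mathcal{W}$ and $\dot E$. Let $p\in\mathbb{P}$ and $W\in\mathcal{W}$ be
given, and put $p_0=p\cap M\in M$. The set
\[
\{y\in Y:\exists q\le p_0\;(q\Vdash y\in\dot E)\}
\]
is dense and belongs to $M$. It has a countable dense subset belonging to
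$M$, and so it has a point $y\in W\cap M$. A corresponding $q$ can be found
in $M$, and such a $q$ is compatible with $p$. It follows that the
countable set $\dot E\cap M$ is forced to be dense.

\smallskip
\noindent\emph{The space $Y$ is $R$-separable in $\mathbf{V}[G]$.}
Let $E_n$ be dense in $Y$ for $n\in\omega$. We may now assume that each
$E_n$ is countable. Regard $\prod_nE_n$ as a product of discrete spaces.
For each $W\in\mathcal{W}$, the sequences that never enter $W$ form a
nowhere dense subset of this Polish space. As
$\mathrm{cov}(\mathcal{M})\ge\aleph_2$ in $\mathbf{V}[G]$, some sequence
enters every member of $\mathcal{W}$.
\end{proof}

The opposite situation occurs when $\mathfrak{d}=\aleph_1$. Scales are a
known source of productive properties for sets of reals; see \cite{mtz}.
We use one to refine the topology of the rationals.

\begin{thm}\label{scale}
If $\mathfrak{d}=\aleph_1$, there is a countable zero-dimensional space $X$
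of $\pi$-weight $\aleph_1$ that is both productively selectively separable
and productively $R$-separable.
\end{thm}

\begin{proof}
Enumerate $\mathbb{Q}$ injectively as $\{q_i:i\in\omega\}$. Say that
$A\subseteq\mathbb{Q}$ \emph{converges} to $x$ if every Euclidean
neighborhood of $x$ contains all but finitely many points of $A$. Fix
functions $f_\alpha\in{}^\omega\omega$, $\alpha<\omega_1$, such that each
$f\in{}^\omega\omega$ is eventually dominated by $f_\alpha$ for all
sufficiently large $\alpha$. For $x\in\mathbb{Q}$, the set
\[
S_{x,\alpha}=\bigcup_{n\in\omega}\{q_i:i<f_\alpha(n),\ |q_i-x|<2^{-n}\}
\]
converges to $x$. If $A$ converges to $x$, then $A$ has finitely many
points $q$ with $2^{-n-1}\le|q-x|<2^{-n}$ for each $n$. Bounding their
indices, we see that $A\setminus S_{x,\alpha}$ is finite for all
sufficiently large $\alpha$.

We construct functions $h_\alpha:\mathbb{Q}\to2$ for $\alpha<\omega_1$.
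For a finite partial function $\varepsilon$ from $\omega_1$ to $2$, write
$[\varepsilon]$ for the set of all $x$ with
$h_\alpha(x)=\varepsilon(\alpha)$ whenever
$\alpha\in\mathrm{dom}(\varepsilon)$. The requirements are:
\begin{itemize}
\item[$(1)$] every $[\varepsilon]$ is dense in the Euclidean topology;
\item[$(2)$] for all $x$ and $\alpha$, we have $h_\alpha(y)=h_\alpha(x)$
for all but finitely many $y\in S_{x,\alpha}$.
\end{itemize}
At stage $\alpha$, list as $(O_n)_{n\in\omega}$ the sets
$J\cap[\varepsilon]$, where $J$ is a nonempty open interval with rational
endpoints and $\mathrm{dom}(\varepsilon)\subseteq\alpha$. Define $h_\alpha$
in $\omega$ steps. At step $n$, give $q_n$ a value if it has none, and give
the value of $q_n$ to all points of $S_{q_n,\alpha}$ that have none. Then
give the values $0$ and $1$ to two new points of $O_n$. Such points exist,
since the points treated so far form a nowhere dense set in the Euclidean
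topology. This ensures $(1)$. The points treated before step $n$ lie in the
union of a finite set and finitely many sets converging to points other
than $q_n$. Only finitely many of them belong to $S_{q_n,\alpha}$, which
ensures $(2)$.

Let $X$ be $\mathbb{Q}$ with the topology generated by the sets
$J\cap[\varepsilon]$. It is zero-dimensional, of weight at most $\aleph_1$.
Countably many basic sets involve only coordinates below some
$\beta<\omega_1$, and by $(1)$ none of them is included in
$h_\beta^{-1}[\{0\}]$. Hence $\pi(X)=\aleph_1$.

Let $Y$ be selectively separable, and let $D_k$ be dense in $X\times Y$ for
$k\in\omega$. Split $\omega$ into infinite sets $L_m$, $m\in\omega$.
Consider a triple $(m,x,\varepsilon)$ with $x\in[\varepsilon]$, and put
$U_k=\{q\in[\varepsilon]:|q-x|<2^{-k}\}$. The set $D_k\cap(U_k\times Y)$
has dense projection to $Y$. Split $L_m$ into infinitely many infinite
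parts, and apply selective separability along each part. We get finite sets
\[
F_k(m,x,\varepsilon)\subseteq D_k\cap(U_k\times Y)\qquad(k\in L_m)
\]
such that, for every nonempty open $W\subseteq Y$, the set
$F_k(m,x,\varepsilon)$ meets $X\times W$ for infinitely many $k\in L_m$.
Let $A(m,x,\varepsilon)$ be the set of first coordinates of all points so
selected. It is included in $[\varepsilon]$ and converges to $x$.

For each $\beta<\omega_1$ there are only countably many triples with
$\mathrm{dom}(\varepsilon)\subseteq\beta$. Closing off, we find
$\delta<\omega_1$ such that
\[
A(m,x,\varepsilon)\setminus S_{x,\alpha}\text{ is finite whenever }
\mathrm{dom}(\varepsilon)\subseteq\delta\text{ and }
\delta\le\alpha<\omega_1.
\]
List as $(x_m,\varepsilon_m)$, $m\in\omega$, all $(x,\varepsilon)$ with
$x\in[\varepsilon]$ and $\mathrm{dom}(\varepsilon)\subseteq\delta$. For
$k\in L_m$, put $F_k=F_k(m,x_m,\varepsilon_m)$.

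To see that $\bigcup_kF_k$ is dense, let $U=J\cap[\eta]$ be a basic open
set of $X$ and let $W\subseteq Y$ be nonempty and open. Pick $x\in U$ and
$m$ with $(x_m,\varepsilon_m)=(x,\eta\upharpoonright\delta)$. By $(2)$ and
the choice of $\delta$, the set $A(m,x,\varepsilon_m)\setminus U$ is
finite. It does not contain $x$, so it misses some Euclidean neighborhood
of $x$. Therefore $F_k\subseteq U\times Y$ for all sufficiently large
$k\in L_m$, and some such $F_k$ meets $U\times W$.

If $Y$ is $R$-separable, all the sets $F_k(m,x,\varepsilon)$ can be taken
to be singletons, and the same argument shows that $X\times Y$ is
$R$-separable.
\end{proof}

\begin{corol}
If ZFC is consistent, it does not decide whether every productively
selectively separable regular space has countable $\pi$-weight. The same
holds for productively $R$-separable regular spaces.
\end{corol}

\section{Products and finite selections}

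An example at the end of \cite[Section 5]{ds} shows that, without an order
on the relations, a factor on which TWO wins the finite-selection game need
not preserve Lindel\"of-like properties. We now show that it always
preserves winning strategies.

For the Menger game on a regular space, Telg\'arsky \cite{telg} translated
TWO's strategies into strategies for ONE in the compact-open game. A general
relation offers no compact sets to play, but they can be found in a Cantor
cube. The way we extract them from a strategy follows Scheepers \cite{sch95}.

\begin{defin}
Let $(P,Q)$ be a pair, with $P=(A,B,R)$ and $Q=(C,B,T)$. Identify the power
set of $B$ with the Cantor cube $2^B$, and let $\tau_B$ be its topology. Put
\[
\Sigma(P)=\{S\subseteq B:\exists a\in A\;(R[a]\subseteq S)\}\subseteq2^B.
\]
Define the relations $P^*=(K(\Sigma(P)),\tau_B,\subseteq)$ and
$Q^*=(C,\tau_B,T^*)$, where $cT^*U$ means $T[c]\in U$.
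\end{defin}

Note that $S\in\Sigma(P)$ if and only if $S$ meets every member of
$\Dom(P)$: if $S$ includes no $R[a]$, then $B\setminus S\in\Dom(P)$.

\begin{prop}\label{compact}
For every pair $(P,Q)$, the following conditions are equivalent:
\begin{itemize}
\item[$(a)$] TWO has a winning strategy in $\Gfin(\Dom(P),\Dom(Q))$;
\item[$(b)$] ONE has a winning strategy in $\mathsf{G}(P^*,Q^*)$.
\end{itemize}
\end{prop}

\begin{proof}
For finite $F\subseteq B$, let $\langle F\rangle$ be the clopen set
$\{S\subseteq B:S\cap F\neq\emptyset\}$.

$(b)\to(a)$. TWO runs an auxiliary play of $\mathsf{G}(P^*,Q^*)$ in which
ONE follows a winning strategy. Let $K_n$ be the $n$-th move of that
strategy, and let $Z_n\in\Dom(P)$ be the set that TWO must answer. The sets
$\langle\{b\}\rangle$ with $b\in Z_n$ cover $\Sigma(P)$, so
$K_n\subseteq\langle F_n\rangle$ for some finite $F_n\subseteq Z_n$. TWO
plays $F_n$, and enters $\langle F_n\rangle$ as the answer in the auxiliary
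play. In the end every $T[c]$ belongs to some $\langle F_n\rangle$, which
means that $\bigcup_nF_n\in\Dom(Q)$.

$(a)\to(b)$. Let $\sigma$ be a winning strategy for TWO. For
$s\in{}^{<\omega}\Dom(P)$, the set
\[
K_s=\bigcap_{Z\in\Dom(P)}\langle\sigma(s^\frown Z)\rangle
\]
is compact. Each of its elements meets every $Z\in\Dom(P)$, so
$K_s\subseteq\Sigma(P)$.

ONE keeps finite sets $L_n\subseteq{}^n\Dom(P)$, starting with
$L_0=\{\emptyset\}$, and plays $\bigcup_{s\in L_n}K_s$ in the $n$-th
inning. Let $U_n$ be TWO's answer. By compactness of $2^B$, for each
$s\in L_n$ there is a finite nonempty $\mathcal{Z}_s\subseteq\Dom(P)$ with
\[
\bigcap_{Z\in\mathcal{Z}_s}\langle\sigma(s^\frown Z)\rangle\subseteq U_n.
\]
ONE then puts $L_{n+1}=\{s^\frown Z:s\in L_n,\ Z\in\mathcal{Z}_s\}$.

Suppose that some $T[c]$ belongs to no $U_n$. Starting from
$s_0=\emptyset$, we can recursively extend $s_n\in L_n$ to
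$s_{n+1}\in L_{n+1}$ with $T[c]\notin\langle\sigma(s_{n+1})\rangle$. This
produces a play in which TWO follows $\sigma$ and never selects an element
of $T[c]$, a contradiction.
\end{proof}

\begin{thm}\label{finprod}
Let $(P,Q)$ and $(P',Q')$ be pairs. If TWO has winning strategies in
$\Gfin(\Dom(P),\Dom(Q))$ and in $\Gfin(\Dom(P'),\Dom(Q'))$, then TWO has a
winning strategy in $\Gfin(\Dom(P\otimes P'),\Dom(Q\otimes Q'))$.
\end{thm}

\begin{proof}
By Proposition \ref{compact} and Theorem \ref{DS}$(a)$, ONE has a winning
strategy $\psi$ in $\mathsf{G}(P^*\otimes(P')^*,Q^*\otimes(Q')^*)$. The map
\[
\mu:2^B\times2^{B'}\to2^{B\times B'},\qquad\mu(S,S')=S\times S',
\]
is continuous and sends $\Sigma(P)\times\Sigma(P')$ into
$\Sigma(P\otimes P')$.

We describe a strategy for ONE in
$\mathsf{G}((P\otimes P')^*,(Q\otimes Q')^*)$. When $\psi$ prescribes
$(K_n,K'_n)$, ONE plays the compact set $\mu[K_n\times K'_n]$. Let $W_n$ be
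TWO's answer. By Wallace's theorem there are open sets $U_n\supseteq K_n$
and $U'_n\supseteq K'_n$ with $U_n\times U'_n\subseteq\mu^{-1}[W_n]$. ONE
passes $(U_n,U'_n)$ to $\psi$.

Since $\psi$ is winning, for every $(c,c')\in C\times C'$ there is $n$ with
$T[c]\in U_n$ and $T'[c']\in U'_n$. Then
$(T\otimes T')[(c,c')]=\mu(T[c],T'[c'])\in W_n$. So ONE's strategy is
winning, and Proposition \ref{compact} applies.
\end{proof}

\begin{corol}\label{ssplus}
Let $X=\prod_{n\in\omega}X_n$ be a product of topological spaces.
\begin{itemize}
\item[$(a)$] If every $X_n$ is $\mathrm{SS}^+$, then $X$ is $\mathrm{SS}^+$.
\item[$(b)$] Let $x=(x_n)_{n\in\omega}\in X$. If TWO has a winning strategy
in $\Gfin(\Omega_{x_n},\Omega_{x_n})$ on $X_n$ for every $n$, then TWO has
a winning strategy in $\Gfin(\Omega_x,\Omega_x)$ on $X$.
\end{itemize}
\end{corol}

\begin{proof}
By Theorem \ref{finprod} and Example \ref{examples}, TWO wins on each
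$\prod_{n\le m}X_n$. A subset of $X$ is dense, or has $x$ in its closure,
if and only if the corresponding statement holds for its projection to
every such finite product. TWO therefore splits the innings into infinite
sets $L_m$. In the innings of $L_m$, TWO applies the $m$-th strategy to the
projections of ONE's moves, and selects one preimage in ONE's set for each
point prescribed.
\end{proof}

\section{Products and covering properties}

We turn to the pairs that do satisfy the hypothesis of
\cite[Proposition 5.3]{ds}. Call a pair $(P,Q)$, with $P=(A,B,R)$ and
$Q=(C,B,T)$, \emph{ordered} if $B$ has a partial order in which every
$R[a]$ is downward directed and every $T[c]$ is upward closed. Covering
pairs and weak covering pairs are ordered by inclusion. Part $(a)$ of that
proposition says that a winning strategy for TWO in the finite-selection
game suffices for a pair to have Lindel\"of product with every ordered
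Lindel\"of pair. We shall determine the exact condition.

Recall that $X$ is an \emph{Alster space} \cite{alster} if, whenever a
$G_\delta$ set $G_K\supseteq K$ is given for each $K\in K(X)$, countably
many of the sets $G_K$ cover $X$.

\begin{defin}
Let $(P,Q)$ be a pair, with $P=(A,B,R)$ and $Q=(C,B,T)$. For finite
$F\subseteq B$, put $C_F=\{c\in C:T[c]\cap F\neq\emptyset\}$. For a family
$H$ of finite subsets of $B$, put
$C(H)=\{c\in C:\forall F\in H\;(c\in C_F)\}$, and call $H$
\emph{unavoidable} if every member of $\Dom(P)$ includes a member of $H$.

The pair is \emph{Alster} if, whenever a countable subfamily
$H^\circ\subseteq H$ is given for each unavoidable $H$, countably many of
the sets $C(H^\circ)$ cover $C$.
\end{defin}

The implication $(a)\to(b)$ below is Alster's argument in the language of
relations. The converse tests compactness against countably complete
filters, an idea akin to those of \cite{jlm}.

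\begin{thm}\label{alster}
The following conditions are equivalent for a pair $(P,Q)$:
\begin{itemize}
\item[$(a)$] $(P,Q)$ is Alster;
\item[$(b)$] the product of $(P,Q)$ with every ordered Lindel\"of pair is
Lindel\"of;
\item[$(c)$] the product of $(P,Q)$ with the weak covering pair of $Y$ is
Lindel\"of, for every weakly Lindel\"of zero-dimensional space $Y$ with a
dense set of isolated points.
\end{itemize}
\end{thm}

\begin{proof}
$(a)\to(b)$. Let $(P',Q')$ be a Lindel\"of pair ordered by $\preceq$, where
$P'=(A',B',R')$ and $Q'=(C',B',T')$, and let $Z\in\Dom(P\otimes P')$. Fix
an unavoidable $H$. For each $a'\in A'$, the set
$\{b:\exists b'\in R'[a']\;((b,b')\in Z)\}$ belongs to $\Dom(P)$. Hence
there is a finite $Z_{a'}\subseteq Z\cap(B\times R'[a'])$ whose first
projection $F_{a'}$ belongs to $H$. Choose $e_{a'}\in R'[a']$ that is
$\preceq$-below all second coordinates of members of $Z_{a'}$.

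The set $\{e_{a'}:a'\in A'\}$ belongs to $\Dom(P')$, so there is a
countable $A'_H\subseteq A'$ with $\{e_{a'}:a'\in A'_H\}\in\Dom(Q')$. Put
\[
H^\circ=\{F_{a'}:a'\in A'_H\},\qquad Z^H=\bigcup_{a'\in A'_H}Z_{a'}.
\]
Given $c\in C(H^\circ)$ and $c'\in C'$, pick $a'\in A'_H$ with
$c'T'e_{a'}$, and then $(b,b')\in Z_{a'}$ with $cTb$. As $e_{a'}\preceq b'$,
we also have $c'T'b'$. Thus the countable set $Z^H$ dominates every element
of $C(H^\circ)\times C'$. By $(a)$, the union of countably many sets $Z^H$
belongs to $\Dom(Q\otimes Q')$.

$(b)\to(c)$ is immediate.

$(c)\to(a)$. Let an assignment $H\mapsto H^\circ$ be given. Call a subset
of $C$ \emph{small} if it is covered by countably many sets $C(H^\circ)$.
We must show that $C$ is small.

Let $\beta C$ be the space of ultrafilters on the set $C$, with basic
clopen sets $\widehat J=\{u:J\in u\}$ for $J\subseteq C$. For
$u\in\beta C$, put $Z_u=\{b\in B:C_{\{b\}}\notin u\}$, and define
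\[
Y=\{u\in\beta C:u\text{ contains a small set, or }Z_u\in\Dom(P)\}.
\]
The space $Y$ contains the principal ultrafilter $u$ at each $c\in C$.
Indeed, if $Z_u=B\setminus T[c]$ is not in $\Dom(P)$, then
$H=\{\{b\}:b\in T[c]\}$ is unavoidable and $c\in C(H^\circ)$, so $\{c\}$ is
small. We may thus regard $C$ as a dense set of isolated points of $Y$.

We claim that $Y$ is weakly Lindel\"of. If not, there is a family
$\mathcal{J}$ of subsets of $C$ such that
$Y\subseteq\bigcup_{J\in\mathcal{J}}\widehat J$ but no countable subfamily
of $\mathcal{J}$ covers $C$. The complements of the countable unions of
members of $\mathcal{J}$ generate a proper, countably complete filter $\cF$
on $C$. No ultrafilter extending $\cF$ belongs to $Y$.

The family $H=\{F\in[B]^{<\aleph_0}:C_F\in\cF\}$ is unavoidable. For
suppose that $Z\in\Dom(P)$ includes no member of $H$. Since
$C_{F\cup F'}=C_F\cup C_{F'}$, some ultrafilter $u\supseteq\cF$ contains
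$C\setminus C_F$ for all finite $F\subseteq Z$. Then $Z\subseteq Z_u$, so
$u\in Y$, which is impossible. Now countable completeness gives
$C(H^\circ)\in\cF$. This set is small, so every ultrafilter extending $\cF$
belongs to $Y$. This contradiction proves the claim.

Consider
\[
Z=\{(b,\widehat J\cap Y):b\in B,\ J\subseteq C,\
J\cap C_{\{b\}}\text{ is small}\}.
\]
This set dominates every $(a,u)\in A\times Y$. If $u$ contains a small set
$J$, use this $J$ and any $b\in R[a]$. Otherwise take $b\in R[a]\cap Z_u$
and $J=C\setminus C_{\{b\}}$. By $(c)$, there are countably many members
$(b_n,\widehat{J_n}\cap Y)$ of $Z$ such that, for every $c\in C$, some $n$
satisfies both $cTb_n$ and $\{c\}\cap\widehat{J_n}\neq\emptyset$. In other
words, $C=\bigcup_n(J_n\cap C_{\{b_n\}})$, and $C$ is small.
\end{proof}

\begin{corol}\label{weak}
A topological space $X$ is productively weakly Lindel\"of if and only if
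its weak covering pair is Alster. This is already the case if $X\times Y$
is weakly Lindel\"of for every weakly Lindel\"of zero-dimensional space $Y$.
\end{corol}

\begin{proof}
Combine Theorem \ref{alster} with Example \ref{examples}.
\end{proof}

A subset $E$ of a space $Y$ is \emph{Lindel\"of in $Y$} if every open cover
of $Y$ has a countable subfamily covering $E$.

\begin{corol}\label{relative}
The following conditions are equivalent for a regular space $X$:
\begin{itemize}
\item[$(a)$] $X$ is an Alster space;
\item[$(b)$] $X\times E$ is Lindel\"of in $X\times Y$ whenever $E$ is
Lindel\"of in a space $Y$;
\item[$(c)$] condition $(b)$ holds in the case where $Y$ is
zero-dimensional and $E$ is a dense set of isolated points.
\end{itemize}
\end{corol}

\begin{proof}
$(a)\to(b)$. For compact $K\subseteq X$, the finite open families covering
$K$ form an unavoidable family $H_K$ for the covering pair of $X$. Any set
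of the form $C(H_K^\circ)$ is a $G_\delta$ including $K$. So the covering
pair is Alster. For $E\neq\emptyset$, apply Theorem \ref{alster}$(b)$ to
the ordered pair formed by $(Y,\rho,\in)$ and $(E,\rho,\in)$.

$(b)\to(c)$ is trivial.

$(c)\to(a)$. In a weakly Lindel\"of space $Y$, the set of isolated points
is Lindel\"of in $Y$. Hence the covering pair of $X$ satisfies Theorem
\ref{alster}$(c)$, and is Alster. For an unavoidable $H$, put
\[
K_H=\bigcap_{F\in H}\overline{\textstyle\bigcup F}.
\]
This set is compact. Indeed, let $\mathcal{U}$ be an open family covering
it. By regularity, $X$ is covered by the open sets whose closures either
miss $K_H$ or lie in a member of $\mathcal{U}$. Some $F\in H$ consists of
such sets, and their finitely many closures cover $K_H$.

Next, let $U\supseteq K_H$ be open. The open cover of $X$ formed by $U$ and
the sets $X\setminus\overline{\bigcup F}$, $F\in H$, includes some
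$F_0\in H$. So there are $F_1,\dots,F_k\in H$ with
$\bigcap_{i=0}^k\bigcup F_i\subseteq U$. Consequently, given $G_\delta$
sets $G_K\supseteq K$ for $K\in K(X)$, we can choose countable
$H^\circ\subseteq H$ with $C(H^\circ)\subseteq G_{K_H}$. Countably many of
these sets cover $X$.
\end{proof}

Among the comparisons of productive properties proposed in \cite{bps}, we
can now make the following one.

\begin{corol}
It is consistent that some productively Lindel\"of regular space is not
productively weakly Lindel\"of.
\end{corol}

\begin{proof}
By \cite[Theorem 1.1]{fm}, it is consistent that the Baire space
$X={}^\omega\omega$ is productively Lindel\"of. Its Alexandroff duplicate
$X'$ is then productively Lindel\"of too, as it maps perfectly onto $X$.

Suppose that $X'$ is productively weakly Lindel\"of, and let $Y$ and $E$ be
as in Corollary \ref{relative}$(c)$. Pull an open cover of $X\times Y$ back
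to $X'\times Y$. A countable subfamily has dense union, and so covers all
isolated points of $X'\times Y$. The corresponding members of the original
cover then cover $X\times E$. Hence $X$ is an Alster space. This is false,
since its compact subsets are $G_\delta$ and it is not $\sigma$-compact.
\end{proof}

\section{Remarks}

\paragraph{A}
The second factor in Theorem \ref{main} is always Hausdorff, but we have
made it regular only when $\pi(X)$ has uncountable cofinality. For
separable $X$ we have $\pi(X)\le\fc$, so the theorem holds entirely within
the class of regular spaces if $\fc<\aleph_\omega$. We have not settled the
remaining case.

\begin{prob}
Let $X$ be a countable regular space whose $\pi$-weight is uncountable and
of countable cofinality. Is there a \emph{regular} densely separable space
$Y$ such that $X\times Y$ is not densely separable?
\end{prob}

\paragraph{B}
By Theorem \ref{main}, the space of Theorem \ref{scale} is not productively
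densely separable. Productivity of a selection principle for dense sets can
therefore fail to imply productivity of the underlying countability
property. We do not know whether the hypothesis used for this example is
needed.

\begin{prob}
Does $\mathfrak{d}>\aleph_1$ imply that every productively selectively
separable regular space has countable $\pi$-weight?
\end{prob}

\end{document}
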